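\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}[1][Proof]{\noindent{\it #1:\quad}}{\hfill$\square$\par\bigskip}
\newcommand{\rem}[1]{\medskip\noindent{\it Remark #1.\quad}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title{Hilbert-Kunz Multiplicities of Cubic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every smooth cubic surface in characteristic $p$ has
Hilbert-Kunz multiplicity between $2$ and $2+(21/p)^2$. The same is true
of cubic surfaces with only nodes, while every other cubic surface has
multiplicity at least $\frac53+\frac{7\sqrt7}{54}>2$.

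Thus the multiplicities of the reductions of a cubic surface over a number
field tend to the lower bound of Buchweitz and Chen exactly when the
surface is stable in the sense of invariant theory.

The proof in the smooth case identifies the syzygy bundle of the variables
with the Hodge bundle of a family of curves of genus three.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, let
$f\in S=k[x_0,\ldots,x_3]$ be a nonzero cubic form, and let $R=S/(f)$ be
the coordinate ring of the surface $X\subset\PP^3$ that it defines. For a
power $q$ of $p$ put $m^{[q]}=(x_0^q,\ldots,x_3^q)$. By a theorem of
P.~Monsky \cite{Mo1}, the Hilbert-Kunz function of $X$ satisfies
\[ HK(q):=\dim_k R/m^{[q]}R=c(X)\,q^3+O(q^2) \]
for a real number $c(X)$, the Hilbert-Kunz multiplicity of $X$.

For plane cubics these functions were found by K.~Pardue,
R.-O.~Buchweitz and Q.~Chen, and Monsky, see \cite{BC}. The multiplicity
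takes its least value $\frac94$ on every smooth cubic curve and on no
singular one. Curves in general were later treated by H.~Brenner
\cite{Br1} and V.~Trivedi \cite{Tr1}, who expressed the multiplicity
through the slopes of Frobenius pull-backs of a syzygy bundle. Trivedi
\cite{Tr2} deduced that it converges when a curve of characteristic zero
is reduced modulo growing primes.

Much less is known for surfaces, where irrational values can occur for
modules \cite{Br2}. Buchweitz and Chen showed that $c(X)\ge2$ for all
cubic surfaces, with equality for Cayley's four-nodal cubic and hence for
the generic one. This gives no upper bound for an individual surface, for
instance one defined over a finite field. The Fermat cubic is covered by
the work of C.~Han and Monsky \cite{HM} on diagonal equations. Its
multiplicity depends on $p$, and it tends to $2$ by the formula of
I.~Gessel and Monsky \cite{GM}. Other computations, such as those of
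A.~Conca \cite{Co} and the recent ones of J.~Castillo-Rey \cite{CR},
concern binomials, or sums of binomials and monomials in separate
variables. As the latter paper recalls, even the existence of the limit as
$p\to\infty$ is an open question for hypersurfaces.

We determine all cubic surfaces for which this limit is the minimum $2$.
A {\em node\/} is a double point whose tangent cone is the cone over a
smooth conic.

\begin{theorem}\label{th:main}
Let $X\subset\PP^3_k$ be a cubic surface.
\begin{description}
\item[(1) (Thms.\ \ref{th:reduction} and \ref{th:smooth} below)]
If $X$ is smooth, then
\[ 2\le c(X)\le 2+\Big(\frac{21}{p}\Big)^2 . \]
\item[(2) (Thms.\ \ref{th:reduction} and \ref{th:nodal} below)]
The same bounds hold if all singular points of $X$ are nodes.
\item[(3) (Thm.\ \ref{th:worse} below)]
If $X$ has a singular point that is not a node, then
\[ c(X)\ge\frac53+\frac{7\sqrt7}{54}=2.00963\ldots \]
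\end{description}
\end{theorem}

The lower bound in (1) and (2) is the one from \cite{BC}. The upper bound
cannot be replaced by $2$ in any characteristic other than possibly $3$,
see Remark~1. The surfaces in (1) and (2) are exactly the stable ones in
the sense of geometric invariant theory \cite{Mu}, so the theorem has the
following consequence.

\begin{corollary}
{\rm (i)} For $p>214$, a cubic surface is stable iff its Hilbert-Kunz
multiplicity is less than $\frac53+\frac{7\sqrt7}{54}$.

\noindent{\rm (ii)} Let $X$ be a cubic surface over a number field. The
Hilbert-Kunz multiplicities of its reductions converge to $2$ as the
residue characteristic grows iff $X$ is stable. In particular they do so
whenever $X$ is smooth.
\end{corollary}

Section 2 reduces the upper bounds to an estimate for a socle degree at
$q=p$. Section 3 treats singular surfaces by projection from a singular
point. The main case, that of smooth surfaces, is in section 4. There we
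show that the syzygy bundle $E=\Omega_{\PP^3}(2)|_X$ is the Hodge bundle
of a family of plane quartics parametrized by $X$. Its Frobenius pull-back
therefore has two extensions by its dual, one from the Koszul complex and
one from de Rham cohomology. A syzygy of low degree would produce an
eigenvector for the pencil that they span, and the Gauss-Manin connection
rules this out.

The method uses that the degree is three. It does not give the exact value
of $c(X)$ for fixed $p$, and we do not know whether the limit is minimal
for every smooth surface of higher degree.

\section{Socle Degrees and the Distance from the Minimum}

We use the notation of \cite{BC}. Let $\Theta=S/m^{[q]}$, and let
$\vartheta$ and $\theta$ be the kernel and the cokernel of multiplication
by $f$ on $\Theta$. Thus $HK(q)=\dim_k\theta$. Let $a(q)$ be the largest
degree in which $\theta$ is nonzero. None of these depends on the choice
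of linear coordinates. We also need the spaces of syzygies
\[ Z_i=\Big\{(u_0,\ldots,u_3)\in R_{i-q}^{\oplus4}\;:\;
   \sum u_\nu x_\nu^q=0\Big\} . \]
The first lemma restates the duality in \cite[Lemma 1]{BC}.

\begin{lemma}\label{lem:dual}
For $j\ge1$ one has
$\dim Z_{2q-j}=\dim\vartheta_{2q-3-j}=\dim\theta_{2q-1+j}$, and
\begin{equation}\label{eq:HK}
HK(q)=2q^3-q+2\sum_{j\ge1}\dim Z_{2q-j} .
\end{equation}
\end{lemma}

\begin{pf}
The first Koszul homology of $x_0^q,\ldots,x_3^q$ on $R$ is
${\rm Tor}^S_1(\Theta,R)=\vartheta(-3)$. There are no Koszul boundaries
below degree $2q$, whence the first equality. The ring $\Theta$ is
Gorenstein with socle in degree $4q-4$, so $\vartheta_n$ is dual to
$\theta_{4q-4-n}$. This gives the second. Finally,
\[ \sum_{i<2q}\dim\theta_i=
   \dim\Theta_{2q-1}+\dim\Theta_{2q-2}+\dim\Theta_{2q-3}
   +\sum_{i<2q}\dim\vartheta_{i-3} , \]
and the first three terms on the right add up to $2q^3-q$. Adding
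$\sum_{i\ge2q}\dim\theta_i$ yields (\ref{eq:HK}).
\end{pf}

The least possible value of $a(q)$ is $2q-1$ \cite{BC}. It is enough to
come close to it at $q=p$.

\begin{theorem}\label{th:reduction}
Suppose that $a(p)\le2p+3$. Then for all powers $q\ge p$ of $p$,
\[ a(q)\le2q+\frac{7q}{p}-4\quad\text{and}\quad
   0\le HK(q)-(2q^3-q)\le\Big(\frac{21}{p}\Big)^2q^3 . \]
\end{theorem}

\begin{pf}
Write $q=pq'$. Every monomial of degree $2p+4$ lies in $m^{[p]}+(f)$, so
its $q'$-th power lies in $m^{[q]}+(f)$. A monomial of degree greater than
$(2p+3)q'+4(q'-1)$ is divisible by such a power. This proves the bound for
$a(q)$. By Lemma~\ref{lem:dual}, $Z_{2q-j}=0$ for $j\ge b:=7q/p$.

Choose the coordinates so that $x_0,x_1$ is a regular sequence on $R$, and
map $Z_i$ to $(R/x_0R)_{i-q}^{\oplus3}$ by the classes of $u_0,u_2,u_3$.
If these vanish, then $u_1x_1^q\in x_0R$, so $u_1\in x_0R$ too. Hence the
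kernel is $x_0Z_{i-1}$. For $i<2q$ the target has dimension at most $9q$.
It follows that $\dim Z_{2q-j}\le9q(b-j)$ for $1\le j\le b$. The last term
of (\ref{eq:HK}) is therefore at most $9qb^2=441q^3/p^2$.
\end{pf}

Since $a(p)\le4p-4$, the hypothesis holds trivially for $p\le3$. In
proving (1) and (2) of Theorem~\ref{th:main} we may thus assume $p\ge5$.

\rem{1}
Let $f=\sum x_\nu^3$ and $p\ne3$, and write $p=3n+2r-3$ with
$r\in\{1,2\}$. For $q=p$, the monomials whose exponents are all congruent
to $r$ modulo $3$ span a direct summand of the $k[f]$-module $\Theta$. It
is isomorphic to $k[y_0,\ldots,y_3]/(y_0^n,\ldots,y_3^n)$, with $f$ acting
as $\sum y_\nu$. For reasons of dimension the cokernel is nonzero in the
middle degree $2n-2$. This corresponds to degree $4r+3(2n-2)=2p$ in
$\Theta$, so $Z_{2p-1}\ne0$. Raise a nonzero element of $Z_{2p-1}$ to the
power $q/p$ and count its multiples in (\ref{eq:HK}). The result is
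$c(X)\ge2+p^{-3}$.

\medskip
In the following sections $F$ denotes the absolute Frobenius of a smooth
variety. The pull-back $F^*E$ of a vector bundle has a canonical
connection, for which the sections coming from $E$ are horizontal. We call
a subsheaf of a bundle with connection {\em horizontal\/} if its generic
fiber is stable under the connection. By Cartier descent
\cite[Thm.~5.1]{Ka1} at the generic point, and flatness of $F$, the
saturated horizontal subsheaves of $F^*E$ are the sheaves $F^*A$ with
$A\subset E$ saturated.

\section{Singular Cubic Surfaces}

Assume that $X$ is singular. In suitable coordinates $x,y,z,w$,
\[ f=wQ(x,y,z)+g(x,y,z) , \]
with $Q$ quadratic and $g$ cubic. The singular point $[0,0,0,1]$ is a node
iff $Q$ defines a smooth conic. Put
\[ \Lambda=k[x,y,z]/(x^q,y^q,z^q),\qquad \varphi=Q+g,\qquad
   K_n=\{u\in\Lambda_{\le n}:\varphi u=0\} . \]
Setting $w=1$ identifies the kernel of $f$ on $\Lambda[w]_n$ with $K_n$.

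The coefficient of $(xyz)^{q-1}$ in a product defines a perfect pairing on
$\Lambda$. The orthogonal of $\varphi\Lambda$ is the kernel of $\varphi$,
and that of $\Lambda_{\le n}$ is $\Lambda_{\le3q-4-n}$. Hence
\begin{equation}\label{eq:K}
\dim K_{3q-4-n}=\dim\Lambda/(\varphi\Lambda+\Lambda_{\le n}) .
\end{equation}

\subsection{Nodes}

In this subsection all singular points of $X$ are nodes, and $q=p\ge5$.
Identify the conic $Q=0$ with $\PP^1$, so that
$k[x,y,z]/(Q)=\bigoplus_nH^0(\PP^1,\cO(2n))$.

The form $g$ cuts out on the conic a divisor $\Gamma$ of degree $6$ whose
multiplicities are at most $2$. Indeed, suppose that $g$ vanishes on the
conic to order $\mu$ at some point, where $3\le\mu\le\infty$. Take formal
coordinates $u,v$ of the plane there, with $u=Q$. Then
$f=u(w+g_1(u,v))+g(0,v)$ with $g(0,v)$ of order $\mu$, and $X$ has a
singular point that is not a node.

Let $P=\Lambda/Q\Lambda$. The syzygy bundle of $x,y,z$ on $\PP^1$ is
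$\cO(-3)^{\oplus2}$, so $P_n$ embeds into $H^1(\cO(2n-3p))^{\oplus2}$.
With $\sigma=(3p-3)/2$, this and duality give
\begin{equation}\label{eq:Q}
P_n=0\ \text{ for } n>\sigma,\qquad
Q\text{ is injective on }\Lambda_n\ \text{ for } n<\sigma .
\end{equation}
The next lemma is proved by differentiating syzygies, in the spirit of
Monsky \cite{Mo2}.

\begin{lemma}\label{lem:rows}
For $1\le i<p/2$, the map $g^i:P_{n-2i}\to P_{n+i}$ is injective if
$n\le p-3$ and surjective if $n\ge p+2$.
\end{lemma}

\begin{pf}
Let $\cV\subset\cO^{\oplus3}$ be the kernel of the surjection
\[ (x^p,y^p,z^p):\ \cO^{\oplus3}\longrightarrow\cO(2p)|_{i\Gamma} . \]
It has degree $-6i$, and $\cV(-2p)$ is the syzygy bundle of
$x^p,y^p,z^p,g^i$ on $\PP^1$. Our map is therefore injective if
$\cV(2n+2i-2p)$ has no sections, and surjective if it has no first
cohomology. Write $\cV=\bigoplus\cO(e_\nu)$ with $e_1\ge e_2\ge e_3$. It
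suffices to show that $e_r-e_{r+1}\le4$ for $r=1,2$, since then
$|e_\nu+2i|\le4$ for each $\nu$.

Suppose that $e_r-e_{r+1}>4$, and let $\cV'$ be the sum of the first $r$
summands. Then $\deg\cV'>-2ri$. Componentwise differentiation maps $\cV$
into $\cV\otimes\Omega_{\PP^1}(\Gamma_{\rm red})$, and the second factor
has degree at most $4$. The induced map
$\cV'\to(\cV/\cV')\otimes\Omega_{\PP^1}(\Gamma_{\rm red})$ is
$\cO$-linear, hence zero. Thus $\cV'=\cV\cap F^*B$ for a subbundle
$B\subset\cO^{\oplus3}$ of rank $r$ and of some degree $-e\le0$.

Let $\gamma$ be the degree of the part of $\Gamma$ at whose points the map
$(x,y,z):B\to\cO(2)$ does not vanish. At these points $F^*B$ maps onto
$\cO(2p)|_{i\Gamma}$. Hence
\[ \deg\cV'\le-pe-i\gamma\le-i(2e+\gamma) , \]
and we have a contradiction once we know that $\gamma\ge2(r-e)$. This is
clear for $e\ge r$. Otherwise $B$ has $r-e$ trivial summands, which map to
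linearly independent binary quadrics. One such quadric has at most two
zeros, and two of them have at most one zero in common. As the
multiplicities of $\Gamma$ are at most $2$, we get $\gamma\ge2$ and
$\gamma\ge4$ respectively.
\end{pf}

\begin{theorem}\label{th:nodal}
If $p\ge5$ and $X$ is a singular cubic surface with only nodes, then
$a(p)\le2p+1$.
\end{theorem}

\begin{pf}
{\it Step 1: $\Lambda=\varphi\Lambda+\Lambda_{\le p+2}$.}\quad
Put $n=p+2$. We show $\Lambda_{n+i}\subset\varphi\Lambda+\Lambda_n$ for
$i\ge1$ by descending induction. Any $u\in\Lambda_{n+i}$ can be written as
$u=g^ib+Qu'$ with $b,u'$ homogeneous. For $n+i>\sigma$ this holds with
$b=0$ by (\ref{eq:Q}). Otherwise $i<p/2$ and Lemma~\ref{lem:rows} applies.
Modulo $\varphi$ we have $g^ib\equiv(-Q)^ib\in\Lambda_n$ and
$Qu'\equiv-gu'\in\Lambda_{n+i+1}$, as required.

{\it Step 2: $Q\Lambda_{p-5}\cap\varphi\Lambda=0$.}\quad
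Put $n=p-3$. A nonzero element of the intersection is a polynomial $Q^ib$
of degree $n$, where $1\le i\le n/2$ and $Q$ does not divide $b$. Then
$g^ib=\varphi u$ for some $u\in\Lambda$. The left side is homogeneous of
degree $n+i<\sigma$. By (\ref{eq:Q}), $u$ has no component of degree less
than $n+i-2$. Hence $g^ib\in Q\Lambda$, contrary to Lemma~\ref{lem:rows}.

{\it Step 3.}\quad
Represent an element of $\vartheta_{2p-6}$ by
$h=\sum_{i<p}h_iw^i\in\Lambda[w]_{2p-6}$. Then $fh=Qh_{p-1}w^p$ in
$\Lambda[w]$, and $h_{p-1}$ has degree $p-5$. Setting $w=1$ and using
Step~2, we find $Qh_{p-1}=0$. So $fh=0$, and $h$ corresponds to an element
of $K_{2p-6}$. That space is zero by Step~1 and (\ref{eq:K}). Thus
$\vartheta_{2p-6}=0$, and $\theta_{2p+2}=0$ by Lemma~\ref{lem:dual}.
\end{pf}

\subsection{Other Singular Points}

Here $p$ and $q$ are again arbitrary, and $X$ may be reducible or
nonreduced.

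\begin{theorem}\label{th:worse}
If $X$ has a singular point that is not a node, then
$c(X)\ge\frac53+\frac{7\sqrt7}{54}$.
\end{theorem}

\begin{pf}
Place the point at $[0,0,0,1]$. Then $Q$ is zero or a product of two
linear forms, and we may assume $Q\in k[x,y]$. Give $x,y,z$ the weights
$3,3,2$. All terms of $\varphi$ have weight at least $6$, so $\varphi$
maps the span of the monomials of weight $\ge4q$ in $\Lambda$ into the
span of those of weight $\ge4q+6$. The dimension of its kernel, and hence
of its cokernel, is thus at least the number of monomials
$x^\alpha y^\beta z^\gamma$ in $\Lambda$ with weight in $[4q,4q+6)$.

For each $\gamma$ this condition allows two values of $\alpha+\beta$. Both
are $(4q-2\gamma)/3+O(1)$, and each is taken by $q-|q-2\gamma|/3+O(1)$
pairs. Summing over $0\le\gamma<q$ gives
\[ \dim\Lambda/\varphi\Lambda\ge\tfrac53q^2-O(q) . \]

The space $\Lambda_{\le n}$ contains $\varphi\Lambda_{\le n-3}$ with
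codimension
$\dim\Lambda_n+\dim\Lambda_{n-1}+\dim\Lambda_{n-2}+\dim K_{n-3}$. For
$n=(1+s)q$ with $0\le s\le1$ one has
$\dim\Lambda_n=(\frac12+s-s^2)q^2+O(q)$. So (\ref{eq:K}) yields
\begin{equation}\label{eq:count}
\dim K_{3q-4-n}+\dim K_{n-3}\ge\big(\tfrac16-3s+3s^2\big)q^2-O(q) .
\end{equation}

For $i\le2q-4$ the natural map $K_i\to\vartheta_i$ is injective. Indeed,
an element of its kernel has the form $w^qh$ with $fh=0$ in $\Lambda[w]$
and $\deg fh<q$, and below degree $q$ the ring $\Lambda[w]$ agrees with
the domain $S$.

Let $s_0=(3-\sqrt7)/6$ be the smaller root of $\frac16-3s+3s^2$, and sum
(\ref{eq:count}) over $q\le n\le(1+s_0)q$. For large $q$ the indices on
the left are distinct and at most $2q-4$. Lemma~\ref{lem:dual} now gives
\[ c(X)\ge2+2\int_0^{s_0}\big(\tfrac16-3s+3s^2\big)\,ds
   =2+\frac{7\sqrt7-18}{54} . \]
\end{pf}

\section{Smooth Cubic Surfaces}

This section proves the following result, which completes the proof of
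Theorem~\ref{th:main}.

\begin{theorem}\label{th:smooth}
If $X$ is a smooth cubic surface in characteristic $p$, then
$a(p)\le2p+3$.
\end{theorem}

We may assume $p\ge5$. Degrees of sheaves on $X$ are measured on a plane
section, so that $\cO_X(1)$ has degree $3$. Put
\[ E=\Omega_{\PP^3}(2)|_X,\qquad G=F^*E . \]
The bundle $E$ has rank $3$ and degree $6$. By the Euler sequence, $G$ is
the kernel of $(x_0^p,\ldots,x_3^p):\cO_X(p)^{\oplus4}\to\cO_X(2p)$. Thus
$H^0(G(-j))=Z_{2p-j}$, and by Lemma~\ref{lem:dual} we have to prove
\begin{equation}\label{eq:goal}
H^0(X,G(-5))=0 .
\end{equation}
We shall use the conormal sequence
\[ 0\to N\to E\to\Omega_X(2)\to0,\qquad N=\cO_X(-1), \]
and the following piece of the Koszul complex, in which
$\Omega^2_{\PP^3}(2)|_X$ is identified with $E^\vee$:
\begin{equation}\label{eq:koszul}
0\to E^\vee\to\cO_X^{\oplus6}\to E\to0 .
\end{equation}

In section 4.1 we realize $E$ as a Hodge bundle. In section 4.2 we build a
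pencil of extensions of $G$ by $G^\vee$ with connections, and in section
4.3 we deduce (\ref{eq:goal}).

\subsection{A Family of Plane Quartics}

It is classical that the projection of $X$ from one of its points is a
double cover of the plane branched along a quartic. We let the point vary.
For vectors $x,y\in k^4$ with $f(x)=0$, the polynomial $f(\lambda x+y)$
has degree at most two in $\lambda$. Its discriminant $\Phi(x,y)$ has
bidegree $(2,4)$ and does not change when a multiple of $x$ is added to
$y$. So $\Phi$ is a section of ${\rm Sym}^4(\cT^\vee)\otimes\cO_X(2)$,
where $\cT=\cO_X^{\oplus4}/\cO_X(-1)$. It defines a subscheme
\[ \pi:\cC\longrightarrow X \]
of the bundle $\PP(\cT)$ of lines in $\cT$. Let $D\subset X$ be the union
of the $27$ lines.

To study the fiber $C$ over a given point, take coordinates
$w,y_1,y_2,y_3$ in which the point is $[1,0,0,0]$. Then
\begin{equation}\label{eq:local}
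f=w^2l+wQ+g,\qquad \Phi=Q^2-4lg ,
\end{equation}
where $l\ne0$, $Q$ and $g$ are forms of degrees $1,2,3$ in $y_1,y_2,y_3$.
The common zeros of $l,Q,g$ correspond to the lines of $X$ through the
point.

\begin{lemma}\label{lem:family}
Every fiber of $\pi$ is a plane quartic with at most ordinary double
points, and the fibers over $X\setminus D$ are smooth. Thus $\pi$ is a
stable curve of genus $3$. Its Hodge bundle is
$\pi_*\omega_{\cC/X}\cong E$.
\end{lemma}

\begin{pf}
Let $y$ be a point of the plane at which $\Phi$ and $d\Phi$ vanish. If
$l(y)\ne0$, the identity $4lf=(2lw+Q)^2-\Phi$ exhibits a singular point of
$X$. So $l(y)=0$. Then $Q(y)=0$, and $d\Phi=-4g\,dl$ at $y$ forces
$g(y)=0$. Hence $y$ corresponds to a line on $X$.

Smoothness of $X$ along this line means that
$w^2dl+wt\,dQ+t^2dg\ne0$ at $y$ for all $[w,t]\in\PP^1$. In other words,
the image of $(dl,dQ,dg):T_y\PP^2\to k^3$ lies in none of the planes
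$w^2\alpha+wt\beta+t^2\gamma=0$. These are the tangent planes of the cone
$\beta^2=4\alpha\gamma$, and every vector lies in one of them. The image
is therefore a plane that is not tangent to the cone. So the quadratic
part $dQ^2-4\,dl\,dg$ of $\Phi$ at $y$ is nondegenerate.

In particular $\cC$ is a relative Cartier divisor in $\PP(\cT)$, of class
$\cO(4)\otimes\cO_X(2)$. The relative canonical bundle of $\PP(\cT)$ is
$\cO(-3)\otimes(\det\cT)^{-1}=\cO(-3)\otimes\cO_X(-1)$. By adjunction
$\omega_{\cC/X}=\cO(1)\otimes\cO_X(1)$, whose direct image is
$\cT^\vee(1)=E$.
\end{pf}

For a tangent vector $v$ at a point of $X\setminus D$, let
$\rho(v)\in H^1(C,T_C)$ be the Kodaira-Spencer class. Cup product with it
is a map
\[ \kappa_v:H^0(C,\omega_C)\longrightarrow
   H^1(C,\cO_C)=H^0(C,\omega_C)^\vee , \]
which we also regard as a symmetric bilinear form on the fiber of $E$.

\begin{lemma}\label{lem:KS}
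At each point of $X\setminus D$, the fiber of $N$ lies in the kernel of
every $\kappa_v$, and some $\kappa_v$ has rank $2$.
\end{lemma}

\begin{pf}
In the coordinates (\ref{eq:local}), $H^0(C,\omega_C)$ is the space of
linear forms in $y_1,y_2,y_3$, and the fiber of $N$ is spanned by $l$. A
tangent vector $v$ is a constant vector field
$\partial=\sum v_i\,\partial/\partial y_i$ with $\partial l=0$. For
$\varepsilon^2=0$ we have
\[ f(w,y+\varepsilon wv)=
   w^2(l+\varepsilon\,\partial Q)+w(Q+\varepsilon\,\partial g)+g . \]
So the derivative of $\Phi$ in the direction $v$ is
$\dot\Phi=2Q\,\partial g-4g\,\partial Q$. Up to sign, $\rho(v)$ is the
coboundary of $\dot\Phi$ for the sequence
\[ 0\to T_C\to T_{\PP^2}|_C\to\cO_C(4)\to0 . \]
A direct computation gives
\[ l\,\dot\Phi=\Phi\,\partial Q-\tfrac12Q\,\partial\Phi . \]
On $C$, the form $l\dot\Phi$ is thus the image of the section
$-\frac12Q\,\partial$ of $T_{\PP^2}(1)$. Hence $\kappa_v(l)=0$.

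Next we show that $\kappa_v=0$ implies $v=0$. Products of sections of
$\omega_C$ span $H^0(\omega_C^2)$, so $\kappa_v=0$ gives $\rho(v)=0$.
Since $H^1(T_{\PP^2}(-4))=0$, there is a vector field $\zeta$ in
$y_1,y_2,y_3$ with linear coefficients such that $\dot\Phi=\zeta\Phi$.
(Multiples of $\Phi$ are absorbed by Euler's formula.) Write
\[ (w\partial-\zeta)f=w^2l'+wQ'+g' . \]
Then $2QQ'-4gl'-4lg'=\dot\Phi-\zeta\Phi=0$. As the point lies on no line,
$l,Q,g$ is a regular sequence, and this relation is a combination of
Koszul relations. So there are a constant $\alpha$ and a linear form $b$
with
\[ l'=\alpha l,\qquad Q'=2bl,\qquad g'=bQ-\alpha g . \]
It follows that
\[ (w\partial-\zeta)f=(b+\alpha w)\frac{\partial f}{\partial w}-\alpha f . \]
By Euler's formula this is a relation with linear coefficients among the
four partial derivatives of $f$. These form a regular sequence of
quadrics, so the relation is trivial. The coefficient of
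$w\,\partial f/\partial y_i$ in it is $v_i$, whence $v=0$.

The $\kappa_v$ thus make up a two-dimensional space of symmetric forms on
the two-dimensional fiber of $E/N$. The degenerate forms are parametrized
by a smooth conic, which contains no line. So some $\kappa_v$ is
nondegenerate on $E/N$.
\end{pf}

A rational vector field $\xi$ on $X$ defines a map
$\kappa_\xi:E\to E^\vee$ at the generic point. By Lemma~\ref{lem:KS} its
kernel is exactly $N$ for a suitable $\xi$.

\begin{lemma}\label{lem:degree}
Let $A\subset E$ and $B\subset E^\vee$ be saturated subsheaves such that
$\kappa_\xi(A)\subset B$ at the generic point for all $\xi$. Then
$\deg A+\deg B\le0$.
\end{lemma}

\begin{pf}
Let $Y$ be a general plane section of $X$, an elliptic curve. We first
check that a saturated subsheaf of $E$ of rank $r$ has degree at most
$2r$. For $r=1$ it is a line bundle inside $\cO_X(1)^{\oplus4}$. It is not
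isomorphic to $\cO_X(1)$, because $H^0(E(-1))=0$, so its degree is at most
$2$. For $r=2$ the quotient restricts on $Y$ to a line bundle, which is
globally generated by (\ref{eq:koszul}). It is nontrivial, because
$E^\vee|_Y=\cO_Y(-1)\oplus\Omega_{\PP^2}(1)|_Y$ has no sections. Its degree
is therefore at least $2$, and that of the subsheaf at most $4$.

Let $A'\subset E$ be the annihilator of $B$. Then $\deg B=\deg A'-6$, and
we must show $\deg A+\deg A'\le6$. If the ranks of $A$ and $A'$ add up to
at most $3$, this follows from the first paragraph.

Suppose that they add up to at least $4$. The images of $A$ and $A'$ in
$E/N=\Omega_X(2)$ are orthogonal for a generically nondegenerate form, so
the ranks of the images add up to at most $2$. Hence both $A$ and $A'$
contain $N$. Now $\Omega_X(2)|_Y$ is an extension of $\cO_Y(2)$ by
$\cO_Y(1)$, so a subsheaf of rank $r$ has degree at most $6r$. We get
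$\deg A+\deg A'\le2\deg N+12=6$.
\end{pf}

\subsection{A Pencil of Connections}

Let $\cH=R^1\pi_*(\cO_\cC\stackrel{d}{\to}\omega_{\cC/X})$ be the
logarithmic de Rham cohomology of our family. Over $X\setminus D$ it
carries the Gauss-Manin connection $\nabla$. We recall three standard
facts, stated using $\pi_*\omega_{\cC/X}=E$ and $R^1\pi_*\cO_\cC=E^\vee$.

\begin{description}
\item[{\rm (a)}] {\em The conjugate filtration\/} (\cite[\S7]{Ka1},
\cite{Il}). There is an exact sequence of vector bundles on all of $X$,
\begin{equation}\label{eq:conj}
0\to G^\vee\to\cH\to G\to0 .
\end{equation}
Over $X\setminus D$ it is compatible with $\nabla$ and the canonical
connections on $G^\vee$ and $G$.
\item[{\rm (b)}] {\em Katz's formula\/} (\cite[Thm.~3.2]{Ka2}). For a
rational vector field $\xi$, the $p$-curvature
$\psi_\xi=(\nabla_\xi)^p-\nabla_{\xi^p}$ is, up to sign, the composite
\[ \cH\longrightarrow G\xrightarrow{\ F^*\kappa_\xi\ }G^\vee
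   \longrightarrow\cH . \]
\item[{\rm (c)}] {\em Logarithmic poles\/} (\cite{Il}). \'Etale locally on
$X$, the matrix of $\nabla$ is the sum of a matrix of regular forms and of
terms $M\,d\tau/\tau$. Here $M$ is a matrix of regular functions, and
$\tau$ is a regular function that is invertible outside $D$.
\end{description}

The divisor $D$ need not have normal crossings, so we indicate why (a) and
(c) hold at all its points. Near a singular point of a fiber, $\cC$ is
\'etale locally given over $X$ by an equation $uv=\tau$, and
$\omega_{\cC/X}$ is generated by $du/u$. On the $\cO_X$-basis $1,u^n,v^n$
the differential acts by the scalars $0,n,-n$. Hence the Cartier
isomorphism extends across these points. It identifies the kernel and the
cokernel of $d$ with the structure sheaf and the dualizing sheaf of the
pull-back of $\cC$ under $F$. The spectral sequence of hypercohomology
then gives (\ref{eq:conj}). As for (c), the family is \'etale locally
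induced from a versal family of stable curves. The base of the latter is
smooth and its discriminant has normal crossings \cite{DM}. There the
connection has logarithmic poles in the usual sense, and $(\cH,\nabla)$ is
obtained by pull-back.

Each $\tau$ in (c) is a unit times a product of powers of local equations
$z_L$ of lines $L$. So the polar part of $\nabla$ at the generic point of
$L$ is ${\rm res}_L\cdot dz_L/z_L$, where ${\rm res}_L$ is an endomorphism
of $\cH|_L$ that is regular on the whole of $L$. The connections on
$G^\vee$ and $G$ have no poles, so ${\rm res}_L$ is induced by a
homomorphism $G|_L\to G^\vee|_L$.

The Frobenius pull-back of (\ref{eq:koszul}) is a second extension
\begin{equation}\label{eq:Fkoszul}
0\to G^\vee\to\cO_X^{\oplus6}\to G\to0 ,
\end{equation}
compatible with the canonical connections. The fiber product
$\cH\times_G\cO_X^{\oplus6}$ is an extension of $G$ by
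$G^\vee\oplus G^\vee$. For $t\in k$, push it out along the horizontal map
$(u,v)\mapsto u-tv$ to obtain
\begin{equation}\label{eq:pencil}
0\to G^\vee\to\cH_t\to G\to0 .
\end{equation}
The bundle $\cH_t$ inherits a connection $\nabla$ with poles along $D$.
The connection on $\cO_X^{\oplus6}$ has neither poles nor $p$-curvature.
Hence the residues and the $p$-curvature of $\cH_t$ are induced by the
same maps from $G$ to $G^\vee$ as those of $\cH$, whatever the value
of~$t$.

The passage from Lemma~\ref{lem:degree} to the next statement is the one
that relates semistable Higgs bundles to semistable connections in the
theory of A.~Ogus and V.~Vologodsky \cite{OV}.

\begin{lemma}\label{lem:horizontal}
For every $t\in k$, each horizontal subsheaf $\cS\subset\cH_t$ has degree
at most $0$.
\end{lemma}

\begin{pf}
The intersection $\cS\cap G^\vee$ and the image of $\cS$ in $G$ are
horizontal. Their saturations are $F^*B$ and $F^*A$ for saturated
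subsheaves $B\subset E^\vee$ and $A\subset E$, and
\[ \deg\cS\le p\,(\deg A+\deg B) . \]
The generic fiber of $\cS$ is stable under each $\psi_\xi$. By (b),
$F^*\kappa_\xi$ maps $F^*A$ into $F^*B$ at the generic point, so
$\kappa_\xi$ maps $A$ into $B$ there. Now apply Lemma~\ref{lem:degree}.
\end{pf}

\subsection{The Invariant $a(p)$}

The residues take values in $G^\vee$, which is a subbundle of a trivial
bundle. Sections of negative degree can therefore be differentiated
without acquiring poles. This is the point of the following lemma.

\begin{lemma}\label{lem:vanish}
$H^0(X,\cH_t(-5))=0$ for every $t\in k$.
\end{lemma}

\begin{pf}
For $i\ge0$, let $W_i$ be the subspace of the generic fiber of $\cH_t$
spanned by the images of all maps $\cO_X(i)\to\cH_t$. Then
$W_i\subset W_{i-1}$. We claim that
\begin{equation}\label{eq:step}
\nabla_\xi W_i\subset W_{i-1}\qquad\text{for $i\ge1$ and all $\xi$.}
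\end{equation}

Write $f_\mu=\partial f/\partial x_\mu$. The operator
$\eta=f_\mu\,\partial/\partial x_\nu-f_\nu\,\partial/\partial x_\mu$ is a
derivation of $R$ of degree one. It induces differential operators
$\cO_X(n)\to\cO_X(n+1)$ of first order, whose symbol is a section of
$T_X(1)$. As $\mu$ and $\nu$ vary, these sections generate $T_X(1)$.
Together with $\nabla$, the Leibniz rule gives an operator
$\nabla_\eta:\cH_t(-i)\to\cH_t(1-i)$ over $X\setminus D$.

Let $s\in H^0(X,\cH_t(-i))$ and let $L$ be a line. Then ${\rm res}_L(s)$
is a global section of $G^\vee(-i)|_L$. By (\ref{eq:Fkoszul}) this is a
subbundle of $\cO_L(-i)^{\oplus6}$, so ${\rm res}_L(s)=0$. Hence
$\nabla_\eta s$ has no pole along any line, and it is a global section of
$\cH_t(1-i)$. This proves (\ref{eq:step}).

Suppose that $W_5\ne0$. Then $W_5\subset W_4\subset\cdots\subset W_0$ are
six nonzero subspaces of a space of dimension six. Either $W_i=W_{i-1}$
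for some $i$ with $1\le i\le5$, or $W_0$ is the whole space. In both cases
one of the six spaces is stable under $\nabla$. Let $\cS\subset\cH_t$ be
the saturated subsheaf with this generic fiber.

The generic fiber of $\cS$ is spanned by global sections of $\cS$, and it
contains $W_5$. So it has a basis of global sections, the first of which
is $x_0^5s$ with $0\ne s\in H^0(\cH_t(-5))$. The exterior product of this
basis is a nonzero section of $\det\cS$ that vanishes on a plane section.
Thus $\deg\cS>0$, contrary to Lemma~\ref{lem:horizontal}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:smooth}]
Let
\[ \delta_0,\ \delta_1:\ H^0(X,G(-5))\longrightarrow H^1(X,G^\vee(-5)) \]
be the connecting maps of (\ref{eq:Fkoszul}) and (\ref{eq:conj})
respectively. Since $H^0(\cO_X(-5))$ and $H^1(\cO_X(-5))$ vanish,
$\delta_0$ is bijective. The connecting map of (\ref{eq:pencil}) is
$\delta_1-t\delta_0$, and by Lemma~\ref{lem:vanish} it is injective for
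every $t\in k$. So the endomorphism $\delta_0^{-1}\delta_1$ of the finite
dimensional space $H^0(X,G(-5))$ has no eigenvalue. As $k$ is
algebraically closed, this space is zero, which is (\ref{eq:goal}).
\end{pf}

\rem{2}
The limit of $a(q)/q$ is the $F$-threshold of the maximal ideal of $R$
with respect to itself. By Theorem~\ref{th:reduction} it lies between $2$
and $2+7/p$ for every cubic surface with at most nodes. Remark~1 shows
that the bound $2p+3$ in Theorem~\ref{th:smooth} cannot be lowered below
$2p$.

\rem{3}
We do not know whether the irrational bound in Theorem~\ref{th:worse} is
attained, even in the limit, by a general cubic surface with a point of
type $A_2$. Nor does our argument determine the limit of the $F$-signature
of a smooth cubic surface. By a theorem of S.~Pande \cite{Pa}, the
$F$-signature is at most $\frac18$.

\end{document}
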